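\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ee}{\mathfrak{e}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf Mechanism and location of blowup for small solutions of the semilinear damped wave equation in a two-dimensional exterior domain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.}
We determine how and where small solutions of $\pa_t^2u-\Delta u+\pa_tu=|u|^p$ blow up in the exterior of an arbitrary smooth planar obstacle. For every $p>1$, each small solution with finite lifespan $T$ follows one universal solution of $y''+y'=y^p$. It passes from the rate $(T-t)^{-1/(p-1)}$ to the rate $(T-t)^{-2/(p-1)}$, and its blowup surface is almost horizontal near every blowup point. The same holds in the whole plane. An obstacle repels the blowup points to a distance of at least
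$\sqrt T\exp\big(-(\frac{\pi}{4\sqrt p}+o(1))\sqrt{\log T}\big)$.
For $1<p\le2$ and data with positive harmonic moment, all blowup points lie at this distance. A main tool is a Liouville theorem for ancient solutions of the damped wave equation.
\end{quote}

\tableofcontents

\section{Introduction}

This paper is about the breakdown of small solutions to
\begin{equation}\label{P}
\begin{cases}
\pa_t^2u-\Delta u+\pa_tu=|u|^p&\text{in }\Omega\times(0,T),\\
u=0&\text{on }\pa\Omega\times(0,T),\\
(u,\pa_tu)(0)=(u_0,u_1)&\text{in }\Omega,
\end{cases}
\end{equation}
where $p>1$. The domain $\Omega$ is either $\R^2$ or an exterior domain, that is, the connected complement of the closure of a nonempty bounded open set with smooth boundary.

For the heat equation $\pa_tv-\Delta v=v^p$ in $\R^2$, all positive solutions blow up if $p\le 2$ (Fujita \cite{Fu}, Hayakawa \cite{Ha}). The damped wave equation has the same critical exponent and the same order of lifespan; see Li--Zhou \cite{LZ}, Todorova--Yordanov \cite{TY}, Zhang \cite{Zh} and Lai--Zhou \cite{LaZ}. A planar obstacle prolongs the lifespan. For $p=2$ and data of size $\ep$ outside a disc, Ikeda--Sobajima \cite{IS} proved $T\le\exp\exp(C/\ep)$. Ikeda--Sobajima--Taniguchi--Wakasugi \cite{ISTW} showed that this is sharp for radial data, and they also treated $p<2$.

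These theorems say when a solution ceases to exist, but they do not describe the singularity. For quasilinear waves the step from lifespan estimates to such a description was made by Alinhac \cite{Al}. For \eqref{P} two different theories compete. Subcritical heat equations blow up at the rate $(T-t)^{-1/(p-1)}$, and their behavior is known in detail \cite{GK,FK,FL,HV,MZ98}. Subconformal wave equations blow up at the rate $(T-t)^{-2/(p-1)}$ \cite{CF,MZ03}, also in the presence of damping \cite{HZ}; see \cite{FIW} as well. Their blowup surface can have characteristic points \cite{MZ12}. A small solution of \eqref{P} has to cross about $\log T$ scales from the first regime to the second, and the obstacle acts on it along the way. To our knowledge, neither the resulting singularity nor its position has been determined. We answer both questions, with no assumption of symmetry or nontrapping.

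The following facts are standard (see \cite{CH}).

\begin{proposition}\label{lwp}
For $u_0,u_1\in C_0^\infty(\Omega)$, problem \eqref{P} has a unique maximal solution
\[
u\in C([0,T);H^2\cap H_0^1)\cap C^1([0,T);H_0^1)\cap C^2([0,T);L^2).
\]
It has the finite propagation property. If $T<\infty$, then $u$ is unbounded.
\end{proposition}

\begin{definition}
For $T<\infty$, the blowup set $\cB$ consists of the points $x_0\in\overline\Omega$ such that $u$ is unbounded in every neighborhood of $(x_0,T)$. It is compact and nonempty.
\end{definition}

Put $\alpha=\frac1{p-1}$ and $\kappa=\alpha^\alpha$. Let $Y$ be the decreasing function on $(0,\infty)$ such that $y(t)=Y(-t)$ solves $y''+y'=y^p$, tends to $0$ as $t\to-\infty$, and blows up at $t=0$. It satisfies (Section \ref{sec:ode})
\begin{equation}\label{Yas}
Y(\tau)\sim\kappa\tau^{-\alpha}\quad(\tau\to\infty),\qquad
Y(\tau)\sim\big(2(p+1)\alpha^2\big)^{\alpha}\tau^{-2\alpha}\quad(\tau\to0).
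\end{equation}
The first result imposes no condition on the sign of the data or on the size of their support.

\begin{theorem}\label{thm1}
Let $p>1$ and $\delta\in(0,1)$. There exist $\ep_0,\sigma_0>0$ with the following property. If $u_0,u_1\in C_0^\infty(\Omega)$, $\|u_0\|_{C^3}+\|u_1\|_{C^2}\le\ep_0$ and $T<\infty$, then:
\begin{itemize}
\item[\bf(i)] For $0<T-t\le\sigma_0T$,
\[
(1-\delta)Y(T-t)\le\|u(t)\|_{L^\infty}\le(1+\delta)Y(T-t).
\]
\item[\bf(ii)] For each $x_0\in\cB$, the ball $B(x_0,1/\delta)$ lies in $\Omega$. On this ball there is a $\delta$-Lipschitz function $\cT$ with $\cT\ge T=\cT(x_0)$ such that $u$ extends as a solution to $\{t<\cT(x)\}$, and
\[
\Big|\frac{u(x,t)}{Y(\cT(x)-t)}-1\Big|\le\delta\qquad\text{for }T-1/\delta\le t<\cT(x).
\]
\item[\bf(iii)] If $\Omega$ is an exterior domain, every $x_0\in\cB$ satisfies
\[
|x_0|\ge\sqrt T\exp\Big(-\Big(\frac{\pi}{4\sqrt p}+\delta\Big)\sqrt{\log T}\Big).
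\]
\end{itemize}
\end{theorem}

In particular, blowup points of small solutions are neither characteristic nor on the boundary. The second result shows that {\bf(iii)} is the exact law in the situation of \cite{IS,ISTW}. Let $H$ be the positive harmonic function in the exterior domain $\Omega$ with $H=0$ on $\pa\Omega$ and $H(x)=\log|x|+c_\Omega+O(|x|^{-1})$ at infinity.

\begin{theorem}\label{thm2}
Let $\Omega$ be an exterior domain and $1<p\le2$. Let $(u_0,u_1)=\ep(f,g)$, where $f,g\in C_0^\infty(\Omega)$ and $\int_\Omega(f+g)H\,dx>0$. Then $T=T_\ep$ is finite for small $\ep$. As $\ep\to0$, uniformly in $x_0\in\cB$,
\[
|x_0|=\sqrt{T_\ep}\,\exp\Big(-\Big(\frac{\pi}{4\sqrt p}+o(1)\Big)\sqrt{\log T_\ep}\Big).
\]
\end{theorem}

\begin{remark}
The hot spots of the linear heat flow outside a disc lie at a distance of order $\sqrt{t/\log t}$ (Ishige \cite{Is}). The blowup points are much closer than that, and the law above depends neither on the obstacle nor on the data. For radial data outside a disc, $\cB$ is a union of circles. We do not decide whether $\cB$ is a single point for generic data.
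\end{remark}

The strategy is as follows. While $\tau=T-t$ is large, $u$ solves the heat equation up to two errors. One is $\pa_t^2u$. The other is a point sink of strength $4\pi/\log\tau$, which replaces the obstacle. Rescaling arguments in the manner of \cite{PQS,MZ98} show that $u$ is almost constant on parabolic balls. In the similarity variables of \cite{GK}, the deviation from the constant is then governed by a neutral mode $a(s)$, where $s=\log(T/\tau)$, as in \cite{FK,FL,HV}. The sink changes the classical equation $a'=-pa^2$ into
\[
a'=-pa^2-\frac1{\log T}.
\]
The solution coming from $+\infty$ vanishes at $s=\frac\pi2\sqrt{(\log T)/p}$. By then the blowup point must have left the parabolic neighborhood of the obstacle, and this explains the constant in the theorems. The same analysis gives a Liouville theorem (Theorem \ref{liou}), which carries us through the transition $\tau\approx1$. The last stage uses a monotonicity idea of Caffarelli--Friedman \cite{CF}.

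Section 2 collects preliminaries, and Section 3 contains the estimates on the parabolic scale. The Liouville theorem is proved in Section 4. Sections 5 and 6 prove Theorems \ref{thm1} and \ref{thm2}.

\section{Preliminaries}

\subsection{The ordinary differential equation}\label{sec:ode}

Writing $y'=P(y)$ turns $y''+y'=y^p$ into
\begin{equation}\label{Peq}
(P^2/2)'=y^p-P,\qquad P(0)=0,\qquad P\ge0.
\end{equation}
The right-hand side decreases in $P^2$. Hence the solution is unique and the comparison principle holds. Comparison gives $0<P<y^p$ for $y>0$, with $P\sim y^p$ as $y\to0$ and $P^2\sim\frac2{p+1}y^{p+1}$ as $y\to\infty$. We define $Y$ by $\tau=\int_{Y(\tau)}^\infty dy/P(y)$. Then \eqref{Yas} holds, and $\tau|Y'|/Y$ is bounded.

\begin{lemma}\label{ode}
{\bf(i)} A nonzero solution of $y''+y'=|y|^p$ on $(-\infty,0]$ with $y,y'\to0$ at $-\infty$ equals $Y(b-t)$ for some $b>0$.

{\bf(ii)} Let $z''+z'=\lambda(t)z^p$ on $[0,t_*)$, where $|\lambda-1|\le\delta\le\frac12$ and $(z,z')(0)=(Y(b),-Y'(b))$. Then $t_*\le b/(1-\delta)$. If $z\to\infty$ as $t\to t_*$, then $t_*=(1+O(\delta))b$ and $z(t)=(1+O(\delta))Y(t_*-t)$.
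\end{lemma}

\begin{proof}
In (i) we have $y'=\int_{-\infty}^te^{t'-t}|y|^p\,dt'$. So $y$ is positive and increasing, and uniqueness for \eqref{Peq} applies. In (ii), regard $z'>0$ as a function of $z$. Since $z^p-P>0$, the functions $(1\pm\delta)P$ are a supersolution and a subsolution of its equation. Thus $|z'/P(z)-1|\le\delta$, and we integrate.
\end{proof}

\subsection{Known theorems for the heat equation}

Consider classical solutions of
\begin{equation}\label{heat}
\pa_tv-\Delta v=|v|^p\quad\text{in }\R^2.
\end{equation}

\begin{lemma}\label{known}
{\bf(i)} {\rm(Quittner \cite{Qu})} A bounded solution defined for all $t\in\R$ is zero.

{\bf(ii)} {\rm(Merle--Zaag \cite{MZ98})} A solution for $t<0$ with $|v|\le C|t|^{-\alpha}$ is zero or equals $\kappa(t_*-t)^{-\alpha}$ for some $t_*\ge0$.

{\bf(iii)} {\rm(\cite{Fu,Ha})} If $p\le2$, there is no nonzero nonnegative solution for $t\ge0$ that is bounded on bounded time intervals.
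\end{lemma}

The cited results concern nonnegative solutions. In (i) and (ii) the sign is automatic: comparison with $y'=|y|^p$ gives $v(t)\ge-\kappa(t-t')^{-\alpha}$ for all $t'<t$.

We use the Gaussian $\rho=(4\pi)^{-1}e^{-|y|^2/4}$ and write $\|\cdot\|_\rho$ for the norm of $L^2_\rho=L^2(\rho\,dy)$. The operator $\cL=\Delta-\frac y2\cdot\nabla$ acts as $-k/2$ on Hermite polynomials of degree $k$. By Nelson's theorem \cite{Ne}, $e^{2\cL}$ is bounded from $L^2_\rho$ to $L^6_\rho$.

\section{Estimates on the parabolic scale}

Functions on $\Omega$ are extended by zero. In Sections 3 and 4 we also admit solutions without compact support, provided that $(u,\pa_tu)$ is bounded in the uniformly local space $H^2_{\rm ul}\times H^1_{\rm ul}$, locally in time. Weights that grow at infinity are used only for compactly supported solutions.

\subsection{A weighted energy estimate}

Let $\tau>0$, and let $\omega>0$ satisfy $|\nabla\omega|\le\tau^{-1/2}\omega$. Put $\|h\|_\omega^2=\int h^2\omega\,dx$ and $N_{\tau,\omega}^2=I_0+I_1+I_2+I_3$, where
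\begin{align*}
I_0&=\|u\|_\omega^2,&I_1&=\tau\big(\|\pa_tu\|_\omega^2+\|\nabla u\|_\omega^2\big),\\
I_2&=\tau^2\|\pa_tu\|_\omega^2,&I_3&=\tau^3\big(\|\pa_t^2u\|_\omega^2+\|\nabla\pa_tu\|_\omega^2\big).
\end{align*}
For $\omega=\tau^{-1}e^{-|x-z|/\sqrt\tau}$ we write $\|\cdot\|_{\tau,z}$ and $N_{\tau,z}$.

\begin{lemma}\label{energy}
For each $K$ there are $C$ and $\tau_0$ such that the following holds. If $\tau\ge\tau_0$ and $\|u\|_{L^\infty}^{p-1}\le K/\tau$ on $[t_0,t]$, where $t\le t_0+\tau$, then
\begin{gather}
N_{\tau,\omega}(t)^2+\tau^3\int_{t_0}^t\|\pa_t^2u\|_\omega^2\,dt'\le CN_{\tau,\omega}(t_0)^2,\label{grow}\\
N_{\tau,\omega}(t)\le C\|u(t_0)\|_\omega+C\tau^{-1/4}N_{\tau,\omega}(t_0)\quad\text{if }t=t_0+\tau,\label{smooth}\\
\|u(t)\|_{L^\infty(B(z,\sqrt\tau))}+\tau\|\Delta u(t)\|_{\tau,z}\le CN_{\tau,z}(t).\label{sup}
\end{gather}
\end{lemma}

\begin{proof}
Both $v=u$ and $v=\pa_tu$ solve $v_{tt}+v_t-\Delta v=Vv$ with $|V|\le pK/\tau$. The multipliers $v_t\omega$ and $v\omega$ give
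\begin{align*}
\frac d{dt}\big(\|v_t\|_\omega^2+\|\nabla v\|_\omega^2\big)&\le-\|v_t\|_\omega^2+2\tau^{-1}\|\nabla v\|_\omega^2+C\tau^{-2}\|v\|_\omega^2,\\
\frac d{dt}\int(v^2+2vv_t)\omega\,dx&\le2\|v_t\|_\omega^2-\|\nabla v\|_\omega^2+C\tau^{-1}\|v\|_\omega^2.
\end{align*}
Put $J_0=\int(u^2+2uu_t)\omega$, $J_2=\tau^2\int(u_t^2+2u_tu_{tt})\omega$ and $I_4=\tau^4\|u_{tt}\|_\omega^2$. With a dot for $\tau\frac d{dt}$, we obtain
\begin{align*}
\dot J_0&\le-I_1+CI_0+3I_2/\tau,&\dot I_1&\le-I_2+C(I_0+I_1),\\
\dot J_2&\le-I_3+CI_2+3I_4/\tau,&\dot I_3&\le-I_4+C(I_2+I_3).
\end{align*}
Let $\vartheta=\vartheta_0+(t-t_0)/\tau$ with $\tau^{-1/2}\le\vartheta_0\le1$, and set
\[
F=J_0+c\vartheta I_1+(c\vartheta)^2J_2+(c\vartheta)^3I_3.
\]
Choose $c$ small and then $\tau_0$ large. Then $F$ is comparable to $\sum_{j=0}^3(c\vartheta)^jI_j$, and $\dot F+\frac12(c\vartheta)^3I_4\le CI_0\le CF$. The choices $\vartheta_0=1$ and $\vartheta_0=\tau^{-1/2}$ give \eqref{grow} and \eqref{smooth}.

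The bound for $\Delta u$ follows from the equation. Kato's inequality $-\Delta|u|\le|\Delta u|\chi_\Omega$ holds in $\R^2$ and yields
\begin{equation}\label{mean}
|u(x)|\le\frac1{\pi r^2}\int_{B(x,r)}|u|+Cr\|\Delta u\|_{L^2(\Omega\cap B(x,r))}.
\end{equation}
Taking $r=\sqrt\tau$ completes the proof of \eqref{sup}.
\end{proof}

We measure the solution by its \emph{time scale} $\ell(t)$:
\[
n_\tau(t)=\|u(t)\|_{L^\infty}+\sup_z(I_1+I_2+I_3)^{1/2},\qquad
\ell(t)=\sup\{\tau>0\;;\;\tau^\alpha n_\tau(t)\le1\}.
\]
Here the $I_j$ carry the weight of $\|\cdot\|_{\tau,z}$. The quantity $n_\tau$ is nondecreasing in $\tau$, and $n_{2\tau}\le Cn_\tau$. For the solutions in Proposition \ref{lwp}, $1/\ell$ is continuous. A continuity argument based on \eqref{grow} and \eqref{sup} gives $c_1>0$ such that, for large $\tau$,
\begin{equation}\label{local}
\tau^\alpha n_\tau(t_0)\le c_1\ \Longrightarrow\ u\text{ exists and }n_\tau\le Cn_\tau(t_0)\text{ on }[t_0,t_0+\tau].
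\end{equation}

\subsection{The obstacle as a point sink}

Let $\nu=\pa_nu\,dS$ on $\pa\Omega$, where the normal points into $\Omega$, and let $\Phi=\nu(\R^2)$. If $\Omega=\R^2$, put $\nu=0$. The extended function satisfies
\begin{equation}\label{ext}
\pa_tu-\Delta u=|u|^p-\pa_t^2u-\nu\quad\text{in }\R^2.
\end{equation}

\begin{lemma}\label{sink}
Let $\Omega$ be an exterior domain, assume the hypotheses of Lemma \ref{energy}, and put $N=N_{\tau,0}(t)$. Then $|\nu|(\R^2)\le CN$ and $|\Phi|\le CN/\log\tau$. For $U\in\R$ and $\tau^{-1/4}\le\sigma\le\frac12$,
\begin{equation}\label{flux}
\big|\big(\log(\sigma\sqrt\tau)+c_\Omega\big)\Phi-2\pi U\big|\le C\sigma N+C\sigma^{-1}\|u-U\|_{\tau,0}.
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{sup} and elliptic regularity near $\pa\Omega$. Let $r=\sigma\sqrt\tau$ and $\psi=\zeta(x/r)(\log r+c_\Omega-H)$, where $\zeta\in C_0^\infty(B(0,2))$ equals $1$ on $B(0,1)$. Then $\|\psi\|_{L^2}\le Cr$, $|\Delta\psi|\le Cr^{-2}$ and $\int_\Omega\Delta\psi=2\pi$. Green's formula gives
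\[
(\log r+c_\Omega)\Phi=\int_\Omega u\Delta\psi-\int_\Omega\psi\Delta u.
\]
With \eqref{sup} this implies \eqref{flux}. Taking $U=0$ and $\sigma=\frac12$ bounds $\Phi$.
\end{proof}

In the variables $y=(x-z)/\sqrt\tau$ and $\theta=(t-t_0)/\tau$, the last two terms in \eqref{ext} become $G=-\tau\pa_t^2u-\tilde\nu$. Here $\tilde\nu$ is the image of $\nu$, with the same mass.

\begin{lemma}\label{error}
Under the hypotheses of Lemma \ref{energy}, for $\theta\le1$ and every unit ball $B$,
\[
\int_0^\theta\|e^{(\theta-\theta')\Delta}G(\theta')\|_{L^6(B)}\,d\theta'\le Cn_\tau(t_0)\,\ee_0,\qquad
\ee_0:=\begin{cases}1/\tau&(\Omega=\R^2),\\1/\log\tau&(\Omega\ne\R^2).\end{cases}
\]
If $\nu$ is replaced by $\nu-\Phi\delta_0$, then $\ee_0$ can be replaced by $\tau^{-1/6}$. For $z=0$, both bounds also hold in $L^2(e^{|y|}dy)$, with $n_\tau$ replaced by $N_{\tau,\omega}$ for $\omega=\tau^{-1}e^{|x|/\sqrt\tau}$.
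\end{lemma}

\begin{proof}
The operator $e^{\theta\Delta}$ maps $L^2$ to $L^6$ with norm $C\theta^{-1/3}$, which is square integrable in $\theta$. So by \eqref{grow} the term $\tau\pa_t^2u$ contributes $O(n_\tau/\tau)$. The measure $\tilde\nu$ is supported in a set of diameter $O(\tau^{-1/2})$. Hence
\[
\|e^{\theta\Delta}\tilde\nu\|_{L^6}\le C\theta^{-5/6}\big(|\Phi|+|\nu|(\R^2)\min\{1,(\theta\tau)^{-1/2}\}\big).
\]
We integrate and use Lemma \ref{sink}. The Gaussian kernel absorbs the exponential weights.
\end{proof}

We record a compactness property. Let $u_j$ be solutions, let $\tau_j\to\infty$, and set
\[
v_j(y,\theta)=\tau_j^\alpha u_j(z_j+\sqrt{\tau_j}\,y,\,t_j+\tau_j\theta).
\]
Suppose that $\tau_j^\alpha n_{\tau_j}$ is bounded, locally uniformly for $\theta$ in an open interval. Then $v_j$, $\nabla v_j$ and $\pa_\theta v_j$ are bounded in $L^\infty_{\rm loc}(L^2_{\rm loc})$. Along a subsequence, by Lemma \ref{error} and \eqref{mean},
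\begin{equation}\label{cpt}
v_j\to v\text{ in }C_{\rm loc}(L^2_{\rm loc}),\qquad v\text{ solves \eqref{heat}},\qquad\limsup_j|v_j(0,\theta)|\le|v(0,\theta)|.
\end{equation}

\subsection{A universal bound and flatness}

\begin{proposition}\label{typeI}
There are $\tau_1,c_0>0$ such that if $\ell\ge\tau_1$ on $[0,T_1]$, then $\ell(t)\ge c_0\min\{t,T_1-t\}$ on $[0,T_1]$.
\end{proposition}

\begin{proof}
Suppose not. The doubling lemma \cite{PQS} then gives solutions $u_j$ and times $t_j$ such that $\tau_j:=\ell(t_j)\to\infty$ and $\ell\ge\tau_j/2$ for $|t-t_j|\le j\tau_j$. Since $\tau_j^\alpha n_{\tau_j}(t_j)=1$, estimates \eqref{smooth} and \eqref{sup} give points $z_j$ with $\tau_j^\alpha\|u_j(t_j-\tau_j)\|_{\tau_j,z_j}\ge c$. The limit in \eqref{cpt} is then a nonzero bounded entire solution. This contradicts Lemma \ref{known} (i).
\end{proof}

\begin{definition}
A solution on $[-T_0,0]$, where $T_0\le\infty$, is \emph{slow} if $\ell(t)\ge\max\{\tau_1,c_0|t|\}$. For a slow solution and a center $z\in\R^2$, put $\tau=-t$, $s=-\log\tau$ and
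\[
w(y,s)=\tau^\alpha u(z+\sqrt\tau y,t),\qquad\varphi=w/\kappa-1,\qquad E_z(s)=\|\varphi(s)\|_\rho.
\]
\end{definition}

The functions $w$ and $\varphi$ are bounded by a constant that depends only on $p$ and $c_0$.

\begin{lemma}\label{flat}
For every small $\eta>0$ there is $K$ such that all slow solutions satisfy:

{\bf(i)} $\tau^\alpha\|u(-\tau)\|_{L^\infty}\le\kappa+\eta$ for $K\le\tau\le T_0/K$.

{\bf(ii)} If $|u(z,-\tau')|\ge\eta(\tau')^{-\alpha}$ for some $\tau'\in[K,T_0/K]$, then $E_z\le\eta$ for $K\tau'\le\tau\le T_0/K$.
\end{lemma}

\begin{proof}
Fix $S,\eta'>0$. By \eqref{cpt} and Lemma \ref{known} (ii), the following holds if $K$ is large. For each $z$ and each $s'=-\log\tau'$ with $\tau'\in[K,T_0/K]$, there is a solution $\xi:\R\to[0,\kappa]$ of $\xi'=\xi^p-\alpha\xi$ such that
\[
\|w(s)-\xi(s)\|_\rho\le\eta'\quad(s'-2S\le s\le s'),\qquad|w(0,s')|\le\xi(s')+\eta'.
\]
This proves (i). Now choose $S$ so that $\xi(s')\ge\eta/2$ implies $\xi\ge\kappa(1-\eta/2)$ on $(-\infty,s'-S]$, and take $\eta'\ll\eta$. Under the hypothesis of (ii), we get $E_z\le\eta$ on $[s'-2S,s'-S]$. The function $\xi$ associated with $s'-S$ is then larger than $\eta/2$ at $s'-S$, so the argument can be repeated.
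\end{proof}

\section{A Liouville theorem}

\subsection{The neutral modes}

Put $Q(\varphi)=\alpha(|1+\varphi|^p-1-p\varphi)$. Then $Q\ge0$ and $Q=\frac p2\varphi^2+O(|\varphi|^3)$. Equation \eqref{ext} becomes
\begin{equation}\label{phi}
\pa_s\varphi=(\cL+1)\varphi+Q(\varphi)+\mathcal G,\qquad\mathcal G=-\kappa^{-1}\tau^\alpha(\tau\pa_t^2u+\tilde\nu).
\end{equation}
Throughout this section $\tau$ is large. By Lemma \ref{error}, the Duhamel term of $\mathcal G$ over an $s$-interval of length at most $2$ is $O(\ee_0)$ in $L^6_\rho$, for every center. This has two consequences.

First, $|Q(\varphi)|\le C|\varphi|$. After subtracting that Duhamel term, the comparison principle and Nelson's theorem give
\begin{equation}\label{hyp}
\|\varphi(s)\|_{L^6_\rho}\le C\big(E_z(s-2)+\ee_0(s)\big).
\end{equation}
Second, $Q\ge0$ shows that the bounded function $m(s)=\int\varphi\rho$ satisfies $m(s+1)\ge e\,m(s)-C\ee_0(s)$. Iterating this for the center $z+\sqrt\tau y_1$, we obtain for $s\le s_1$
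\begin{equation}\label{jensen}
\int\varphi(y,s)\rho(y-y_1)\,dy\le C\sum_{0\le j\le s_1-s}e^{-j}\ee_0(s+j)+Ce^{s-s_1}.
\end{equation}

Define the symmetric matrices
\[
\Pi[h]=-\frac12\int h\,(y\otimes y-2I)\rho\,dy,\qquad A(s)=\Pi[\varphi(s)].
\]
The component of $\varphi$ of Hermite degree $2$ is $\varphi_0=\frac12\tr A-\frac14Ay\cdot y$. Diagonalizing $A$ and using $\int(y_1^2-2)^3\rho=64$, we find $\Pi[\varphi_0^2]=-2A^2$.

\begin{lemma}\label{modes}
There are $\eta_0,C>0$ with the following property. Let $E_z\le\eta_0$ on an interval $\mathcal I$ that is bounded above. Let $\ee:\mathcal I\to(0,3]$ satisfy
\[
\ee(s')\le e^{|s-s'|/8}\ee(s),\qquad\ee(s)\ge e^{-{\rm dist}(s,\pa\mathcal I)/8},\qquad2\ee\ge\ee_0.
\]
Then, whenever the arguments lie in $\mathcal I$,
\begin{gather}
\|\varphi-\varphi_0\|_\rho\le C(|A|^2+\ee),\qquad A\ge-C(|A|^2+\ee)I,\label{M1}\\
A(s+1)-A(s)=-pA(s)^2+\int_s^{s+1}\Pi[\mathcal G]+O\big(|A|^3+|A|\ee+\ee^2\big).\label{M2}
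\end{gather}
Moreover $\int_s^{s+1}\Pi[\mathcal G]=O(\ee_0)$. With $a=\frac12\tr A$, we have $|A|\le C(a_++\ee)$.
\end{lemma}

\begin{proof}
Put $\bar E(s)=\sup_{s'\in\mathcal I}e^{-|s-s'|/8}E_z(s')$ and $\beta=\bar E^2+\ee$. Then $\beta(s')\le e^{|s-s'|/4}\beta(s)$. By \eqref{hyp},
\[
\|\varphi(s+h)-e^{h(\cL+1)}\varphi(s)\|_\rho\le C\beta(s)\qquad(0\le h\le1).
\]
Near $\pa\mathcal I$ this is trivial, because $\ee\ge c$ there. The eigenvalues of $\cL+1$ are $1-k/2$. We iterate the inequality forward from the left end of $\mathcal I$ for $k\ge3$, and backward from the right end for $k\le1$. This gives $\|\varphi-\varphi_0\|_\rho\le C\beta$.

We also have $|A(s+h)-A(s)|\le C\beta(s)$ and $\beta(s')\le e^{|s-s'|/8}(\eta_0\bar E(s)+\ee(s))$. Therefore
\[
E_z(s')\le C|A(s)|+Ce^{|s-s'|/8}\big(\eta_0\bar E(s)+\ee(s)\big).
\]
For small $\eta_0$ this implies $\bar E\le C(|A|+\ee)$, which proves the first part of \eqref{M1}.

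Since $\int\varphi_0\,\rho(y-y_1)\,dy=-\frac14Ay_1\cdot y_1$, the second part follows from \eqref{jensen} with $|y_1|=1$. It implies $|A|\le C(a_++\ee)$. Finally, H\"older's inequality and \eqref{hyp} give
\[
\Pi[Q(\varphi)]=\tfrac p2\Pi[\varphi_0^2]+O\big((|A|+\ee)\beta\big),
\]
and \eqref{M2} follows by applying $\Pi$ to \eqref{phi}.
\end{proof}

Let $\Omega$ be an exterior domain. In similarity variables the obstacle is located near $y_0=-z/\sqrt\tau$. Suppose that $\tau\to\infty$, $y_0\to0$ and $E_z\to0$. Then \eqref{flux}, with $U=\kappa\tau^{-\alpha}$ and $\sigma\to0$ slowly, gives $\tau^\alpha\Phi=(4\pi\kappa+o(1))/\log\tau$. The term $\pa_t^2u$ and the diameter of the obstacle contribute only $O(\tau^{-1/2})$ to $\Pi[\mathcal G]$. Since $\Pi[\delta_0]=I/4\pi$, we conclude that
\begin{equation}\label{proj}
\Pi[\mathcal G]=-\frac{I+o(1)}{\log\tau}.
\end{equation}

\subsection{Classification of ancient solutions}

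\begin{theorem}\label{liou}
Let $u\not\equiv0$ be a slow solution on $(-\infty,0]$. Then $\Omega=\R^2$ and $u(x,t)=Y(b-t)$ for some $b>0$.
\end{theorem}

\begin{proof}
{\bf(Step 1)} Suppose that $\|u(-\tau)\|_{L^\infty}=o(\tau^{-\alpha})$ as $\tau\to\infty$. Then \eqref{smooth} and \eqref{sup} give $n_\tau(-\tau)=o(\tau^{-\alpha})$, and \eqref{local} gives $u\equiv0$. So the hypothesis of Lemma \ref{flat} (ii) is met for every small $\eta$ and some center. Since $E_z(s)-E_0(s)\to0$ as $s\to-\infty$ for fixed $z$, it follows that $E_0(s)\to0$. From now on $z=0$ and $\mathcal I=(-\infty,s_1]$, with $s_1$ very negative.

{\bf(Step 2)} Let $\Omega$ be an exterior domain. Apply Lemma \ref{modes} with $\ee=|s|^{-1}+e^{(s-s_1)/8}$. By \eqref{M2} and \eqref{proj}, $a(s+1)-a(s)\le-1/(2|s|)$ for all very negative $s$. This is impossible, because $a$ is bounded. Hence $\Omega=\R^2$ and $\ee_0=e^s$.

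{\bf(Step 3)} Take $\ee=e^{(s-s_1)/8}$. By \eqref{M2}, $a(s+1)\le a(s)+C\ee(s)$. Since $a\to0$ at $-\infty$, we get $a\le C\ee$. Thus $E_0=O(e^{s/8})$.

Suppose that $E_0=O(e^{\gamma s})$, and put $\gamma'=\min\{2\gamma,\frac34\}$. By \eqref{hyp},
\[
\|\varphi(s+1)-e^{\cL+1}\varphi(s)\|_\rho=O(e^{\gamma's}).
\]
Summing from $-\infty$, we see that the components of degree $k\ge2$ are $O(e^{\gamma's})$. Summing from $s_1$, we get the same for $k=0$, because $\gamma'<1$. For $k=1$ the same bound then follows from \eqref{jensen} with $\pm y_1$. After three repetitions, $E_0=O(e^{3s/4})$. Multiplying \eqref{phi} by $\varphi\rho$ and using \eqref{grow}, we obtain
\begin{equation}\label{gradw}
\int_s^{s+1}\|\nabla w\|_\rho^2\,ds'=O(e^{3s/2}).
\end{equation}

{\bf(Step 4)} Let $v=\pa_{x_i}u$, and fix a small $\epsilon>0$. By Lemma \ref{flat} (i), $v_{tt}+v_t-\Delta v=Vv$ with $|V|\le(\alpha+1+\epsilon)/\tau$ for $\tau\ge K$. We use a backward version of the weight in \cite{TY}:
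\[
\Psi=\tau^{-1}e^{-\tau q},\qquad q=\frac{(1-\epsilon)|x|^2}{4\tau^2}.
\]
It satisfies $\Psi_t=(\tau^{-1}-q)\Psi$, $|\nabla\Psi|^2\le q\Psi^2$ and $\Psi_t+\Delta\Psi=\epsilon(\tau^{-1}-q)\Psi$. With $\mathcal D=v_t^2+|\nabla v|^2$, we have
\begin{align*}
\frac d{dt}\int(v^2+2vv_t)\Psi&=\int\big[2v_t^2-2|\nabla v|^2+2Vv^2+(\tau^{-1}-q)(\epsilon v^2+2vv_t)\big]\Psi,\\
\frac d{dt}\int\mathcal D\Psi&\le\int\big[-(1+q)v_t^2+2Vvv_t+\tau^{-1}\mathcal D\big]\Psi.
\end{align*}
Put $J=\int(v^2+2vv_t+\epsilon^{-1}\mathcal D)\Psi\ge(1-\epsilon)\int v^2\Psi$. Using $2|vv_t|\le\epsilon v^2+\epsilon^{-1}v_t^2$ and enlarging $K$, we get
\[
J'\le-\int\mathcal D\Psi+\frac{2\alpha+2+4\epsilon}{\tau}\int v^2\Psi.
\]
This has two consequences, where $C_0$ is independent of $\epsilon$:
\[
J'\le-cJ+C\int v^2\Psi,\qquad J'\le\frac{2\alpha+2+C_0\epsilon}{\tau}\,J.
\]
The gradient $\nabla w$ is bounded in $L^2_{\rm ul}$. So H\"older's inequality gives
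\[
\int v^2\Psi\le C\tau^{-2\alpha-1}\|\nabla w\|_\rho^{2(1-2\epsilon)}.
\]
Also $J$ is bounded. By \eqref{gradw} and the first consequence, $J(t)\le C\tau^{-2\alpha-5/2+3\epsilon}$ for some $t\in[-\frac32\tau,-\tau]$. By the second,
\[
J(-K)\le C\tau^{-1/2+(C_0+3)\epsilon}\to0\qquad(\tau\to\infty).
\]
The same argument applies to every larger $K$. Hence $u$ is independent of $x$, and Lemma \ref{ode} (i) finishes the proof.
\end{proof}

\section{The blowup mechanism}

Fix $0<\gamma<\min\{p-1,\frac12\}$, and put $X=H^{2+\gamma/2}\times H^{1+\gamma/2}$.

\subsection{The hyperbolic stage}

\begin{lemma}\label{last}
Let $b$ range over a compact subset of $(0,\infty)$, and let $\delta>0$ be small. There is $\eta>0$ with the following property. Suppose that Cauchy data on $\R^2$ differ from the constants $(Y(b),-Y'(b))$ by at most $\eta$ in $X$. Then there is a $\delta$-Lipschitz function $\cT=b+O(\delta)$ such that the solution exists on $\{0\le t<\cT(x)\}$ and satisfies $u=(1+O(\delta))Y(\cT(x)-t)$ there.
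\end{lemma}

\begin{proof}
In the plane, the fundamental solution of $\pa_t^2-\Delta+\pa_t$ is
\[
\frac{e^{-t/2}}{2\pi}\,\frac{\cosh\big(\frac12\sqrt{t^2-|x|^2}\big)}{\sqrt{t^2-|x|^2}}\,\chi_{\{|x|<t\}}.
\]
It is nonnegative, and its integral in $x$ is $k(t)=1-e^{-t}$. On $[0,b+3]$, the linear solution $u_L$ differs from $y_L(t)=Y(b)-Y'(b)k(t)$ by $O(\eta)$ in $C^1$. For small $\eta$ we thus have $u_L>0$ and $|\nabla u_L|\le\delta\pa_tu_L$.

The Picard iterates starting from $u_L$ increase to a solution $u$ of the integral equation with values in $(0,\infty]$. By induction, each iterate satisfies
\begin{equation}\label{mono}
u(x+\xi,t+h)\ge u(x,t)\qquad\text{for }h\ge\delta|\xi|,
\end{equation}
and so does the limit. Fix $x$ and put $U(t)=u(x,t)$, with $U=0$ for $t<0$. For $|x'-x|\le\sigma\le t$, \eqref{mono} gives
\[
U(t-(1+\delta)\sigma)\le u(x',t-\sigma)\le U(t-(1-\delta)\sigma).
\]
We insert this into Duhamel's formula. Since $k$ is concave and $k(0)=0$, we find
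\begin{equation}\label{volt}
(1+\delta)^{-2}k*U^p\le U-u_L(x,\cdot)\le(1-\delta)^{-2}k*U^p.
\end{equation}

Let $\cT(x)=\sup\{t\le b+3\;;\;U(t)<\infty\}$. On $[0,\cT(x))$, the function $z=y_L+k*U^p$ satisfies $U=(1+O(\delta))z$. Hence $z''+z'=(1+O(\delta))z^p$, and Lemma \ref{ode} (ii) gives $\cT(x)\le b+O(\delta)$.

The iterates are continuous and satisfy the upper bound in \eqref{volt}. If $U$ were bounded on $[0,\cT(x))$, they would be uniformly bounded on a longer interval, contrary to the definition of $\cT$. So $z\to\infty$, and Lemma \ref{ode} (ii) gives the asserted formulas. By \eqref{mono}, $\cT$ is $\delta$-Lipschitz and $u$ is locally bounded below its graph. Bounded solutions are unique in backward light cones, so $u$ is the required solution.
\end{proof}

\subsection{Proof of Theorem \ref{thm1} (i) and (ii)}

It suffices to consider a sequence of solutions with finite lifespans whose data tend to zero in $C^3\times C^2$, and to verify the theorem along a subsequence. Assertion (i) has to be checked at times with $(T-t)/T\to0$. We omit the index of the sequence.

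Since $\ell(0)\to\infty$ and $u$ is unbounded, there is a first time $T_1<T$ with $\ell(T_1)=\tau_1$. By \eqref{local}, $T_1\to\infty$. By Proposition \ref{typeI}, $u(\cdot,T_1+\cdot)$ is slow on $[-T_1/2,0]$.

{\bf(Step 1)} We show that $(u,\pa_tu)$ is bounded in $H^{2+\gamma}_{\rm ul}\times H^{1+\gamma}_{\rm ul}$ on $[0,T_1]$. Since $\ell\ge\tau_1$, the function $u$ is bounded in $H^2_{\rm ul}$. Hence $|u|^p+u$ is bounded in $H^{1+\gamma}_{\rm ul}$, and it vanishes on $\pa\Omega$. Write
\[
\pa_t^2u+\pa_tu+(1-\Delta)u=|u|^p+u.
\]
By the spectral theorem, the linear group of this equation decays like $e^{-t/2}$ in $(H^{2+\gamma}\cap H_0^1)\times(H^{1+\gamma}\cap H_0^1)$. Here we use that for $\gamma<\frac12$ these spaces are domains of powers of the Dirichlet Laplacian. Localizing to unit balls by finite propagation costs only a polynomial factor in time. Duhamel's formula gives the claim.

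{\bf(Step 2)} For any points $z\in\Omega$, a subsequence of $u(z+\cdot,T_1+\cdot)$ converges locally in $X$ to a slow ancient solution. The limit is defined on $\R^2$ or on a translate of $\Omega$. By Theorem \ref{liou} it equals $Y(b-t)$ with $b\in(0,\infty]$, where $Y(\infty)=0$. If $z$ stays at a bounded distance from the obstacle, then $b=\infty$.

Since $\ell(T_1)=\tau_1$, some of these limits are nonzero. We may therefore assume that $\|u(T_1)\|_{L^\infty}\to Y(b_*)$ with $0<b_*<\infty$. Consequently, for each fixed $R$ and uniformly in $z$, the Cauchy data at time $T_1$ on $\Omega\cap B(z,R)$ are $o(1)$-close in $X$ to $(Y(b),-Y'(b))$ for some $b=b(z)\ge b_*$. Moreover $\inf_zb(z)\to b_*$.

{\bf(Step 3)} If $b(z)>b_*+1$, continuous dependence in light cones shows that, near $z$, the solution stays $o(1)$-close to $Y(b+T_1-t)$ for $t\le T_1+b_*+\frac12$. If $b(z)\le b_*+1$, the ball $B(z,R)$ lies in $\Omega$. We then cut off the perturbation and apply Lemma \ref{last}, with $\delta$ as small as we like.

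It follows that $T-T_1\to b_*$, and that $b(x_0)\to b_*$ for $x_0\in\cB$. The function $\cT$ given by Lemma \ref{last}, shifted by $T_1$, is at least $T$, with equality exactly on $\cB$. This proves (i) and (ii) for $t\ge T_1$. By Step 2 they also hold when $T_1-t\ge0$ is bounded.

For $x_0\in\cB$ and each fixed large $K$, we have $u(x_0,T_1-K)\to Y(b_*+K)\ge\frac\kappa2K^{-\alpha}$. From now on we shift the similarity time and put
\[
\tau=T_1-t,\qquad s=\log(T_1/\tau),\qquad L=\log T_1.
\]
By Lemma \ref{flat} (ii), for every $\eta>0$ there is $S$ such that, far enough along the sequence,
\begin{equation}\label{hot}
E_{x_0}(s)\le\eta\qquad\text{for }x_0\in\cB\text{ and }S\le s\le L-S.
\end{equation}
Together with Lemma \ref{flat} (i) and \eqref{Yas}, this proves (i) in the remaining case $\tau\to\infty$, $\tau/T\to0$.\qed

\subsection{Proof of Theorem \ref{thm1} (iii)}\label{sec:rep}

Take the center $x_0\in\cB$, and put $s_*=\log(T_1/|x_0|^2)$, so that $|y_0|=e^{(s-s_*)/2}$. Let $S_0$ correspond to $\eta_0$ in \eqref{hot}. We apply Lemma \ref{modes} on $\mathcal I=[S_0,L/2]$ with
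\[
\ee(s)=L^{-1}+e^{-(s-S_0)/8}+e^{-(L/2-s)/8}.
\]
For $16\log L\le s\le L^{2/3}$, we have $\ee\le C/L$, $\log\tau\sim L$ and $E_{x_0}\to0$. Thus
\begin{equation}\label{stepa}
|a(s+1)-a(s)|\le C(a^2+L^{-1}),\qquad a\ge-C/L.
\end{equation}
If also $s\le s_*-\log L$, then \eqref{M2} and \eqref{proj} give
\begin{equation}\label{ricc}
a(s+1)-a(s)=-\frac p2\tr A^2-\frac1L+o\Big(a^2+\frac1L\Big).
\end{equation}
Put $\vartheta=\arctan(\sqrt{pL}\,a)$. By \eqref{stepa}, $\vartheta\ge-o(1)$ and
\begin{equation}\label{angle}
\vartheta(s+1)-\vartheta(s)=(1+o(1))\sqrt{\frac pL}\;\frac{a(s+1)-a(s)}{pa^2+L^{-1}}.
\end{equation}
Since $\tr A^2\ge2a^2$, the angle $\vartheta$ decreases by at least $(1-o(1))\sqrt{p/L}$ in each step for which \eqref{ricc} holds. It starts below $\pi/2$. Therefore
\begin{equation}\label{upper}
s_*\le\Big(\frac\pi2+o(1)\Big)\sqrt{L/p}.
\end{equation}
Since $T-T_1$ is bounded, this is (iii).\qed

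\section{The location of the blowup points}

We now assume the hypotheses of Theorem \ref{thm2}. We have to prove equality in \eqref{upper}. For this we show that the solution becomes almost radial and radially decreasing long before it blows up.

\subsection{The diffusive stage}

As in \cite{IS,ISTW}, we follow the harmonic moment
\[
M(t)=\int_\Omega(u+\pa_tu)H\,dx,\qquad M'=\int_\Omega|u|^pH\,dx,\qquad M(0)=c\ep>0.
\]
Let $\omega_t=t^{-1}e^{|x|/\sqrt t}$. Put $\mu(t)=M(t)/\log t$ and $m(t)=tN_{t,\omega_t}(t)$. For a rotation $\mathsf R$ about the origin, put $D=u-u\circ\mathsf R$ and $d(t)=t\|D(t)\|_{\omega_t}$.

We choose below a small $\eta$ and a large $t_*$, both independent of $\ep$. Let $[t_*,\Theta)$ be the maximal interval on which
\begin{equation}\label{small}
t^{-1}m(t)+\|u(t)\|_{L^\infty}<\eta t^{-\alpha}.
\end{equation}
Then $\Theta\to\infty$ as $\ep\to0$, and $\ell(t)\ge t$ on this interval.

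\begin{lemma}\label{stage}
For small $\ep$, $\Theta$ is finite. On $[t_*,\Theta]$, uniformly in $\ep$ and $\mathsf R$,
\[
c\mu\le m\le C\mu,\qquad\int u\,dx=\Big(2+O\Big(\frac1{\log t}\Big)\Big)\mu,\qquad d\le Ct^{-1/6}\mu.
\]
Moreover $m(\Theta)$ is comparable to $\Theta^{1-\alpha}$.
\end{lemma}

\begin{proof}
We have $H=\frac12\log t+O\big(1+|\log(|x|/\sqrt t)|\big)$ on $\Omega$. Hence
\begin{equation}\label{mass}
\int u\,dx=2\mu+O(m/\log t),\qquad\mu\le Cm.
\end{equation}
For $\Lambda\ge4$, the mean value theorem for the heat kernel of $\R^2$ gives
\[
\Lambda t\,\|e^{(\Lambda-1)t\Delta}h\|_{\omega_{\Lambda t}}\le C\Big|\int h\,dx\Big|+C\Lambda^{-1/2}\,t\|h\|_{\omega_t},
\]
where $C$ is independent of $\Lambda$. Apply Duhamel's formula to \eqref{ext} on $[t,\Lambda t]$, using \eqref{grow}, \eqref{small} and Lemma \ref{error}. Then apply \eqref{smooth} on $[\Lambda t,2\Lambda t]$. With \eqref{mass}, this yields
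\[
m(2\Lambda t)\le C\mu(t)+\big[C\Lambda^{-1/2}+C_\Lambda\big(\eta^{p-1}+1/\log t\big)\big]m(t).
\]
The function $D$ has integral zero. It solves a heat equation whose potential is at most $p\eta^{p-1}/t$ in absolute value. The terms $\Phi\delta_0$ cancel in its source. So Lemma \ref{error} and Gronwall's inequality give
\[
d(\Lambda t)\le\big[C\Lambda^{-1/2}+C_\Lambda\eta^{p-1}\big]d(t)+C_\Lambda t^{-1/6}m(t).
\]
Choose $\Lambda$, then $\eta$ and $t_*$, so that both brackets are at most $\frac14\Lambda^{-1/6}$. Since $M$ is nondecreasing, $\mu(t)\le2\mu(t')$ for $t\le t'\le2\Lambda t$. On $[t_*,2\Lambda t_*]$ we have $m+d\le C\ep\le C\mu$. The bounds for $m$ and $d$ follow by induction, and \eqref{mass} gives the formula for $\int u$.

Since $m\le C\mu$, there is a fixed $R$ such that $\int_{|x|\le R\sqrt t}|u|H\,dx\ge M/2$ for large $t$. By H\"older's inequality,
\[
M'\ge cM^p(t\log t)^{1-p}.
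\]
For $p\le2$ this cannot hold for all large $t$, so $\Theta<\infty$. Equality holds in \eqref{small} at $t=\Theta$, and \eqref{sup} gives the last assertion.
\end{proof}

Let $T_1\le\infty$ again be the first time with $\ell=\tau_1$. Along a sequence $\ep\to0$, we may assume that $T_1/\Theta\to\theta_*$. By \eqref{local}, $\theta_*\in(1,\infty]$. By Proposition \ref{typeI} and \eqref{cpt}, a subsequence of $\Theta^\alpha u(\sqrt\Theta x,\Theta t)$ converges to a solution $W$ of \eqref{heat} on $(0,\theta_*)$.

\begin{lemma}\label{limit}
We have $\theta_*<\infty$. The function $W$ is positive and radial, and $\pa_rW<0$ for $r>0$.
\end{lemma}

\begin{proof}
Lemma \ref{stage}, \eqref{small} and \eqref{sup} give, for $0<t\le1$,
\[
|W|\le Ct^{-\alpha}e^{-|x|/(2\sqrt t)},\qquad\int\Big(1+\frac{|x|}{\sqrt t}\Big)|W|\,dx\le C,\qquad\int W\,dx>0.
\]
Letting $t'\to0$ in $W(t)\ge e^{(t-t')\Delta}W(t')$ shows that $W\ge0$. Hence $W>0$, and $\theta_*<\infty$ by Lemma \ref{known} (iii).

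Take a half-plane $\{x\cdot e>\lambda\}$ with $\lambda>0$, and let $x^*$ denote the reflection of $x$ in its boundary. On this half-plane, $W(x,t)-W(x^*,t)$ solves a heat equation whose potential is $O(1/t)$ as $t\to0$. It vanishes on the boundary, and it is at most $Ct^{-\alpha}e^{-\lambda/(2\sqrt t)}$ for $t\le1$. The maximum principle, started from $t'\to0$, shows that it is nonpositive. Thus $W$ is radial and nonincreasing. It is not constant, so the strong maximum principle gives $\pa_rW<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

By Lemma \ref{limit}, $T_1$ is finite and comparable to $\Theta$. Steps 1--3 in Section 5 use only that $T_1$ is finite, and they give $T=T_1+O(1)<\infty$. Let $x_0\in\cB$. We keep the notation of Section \ref{sec:rep}.

{\bf(Step 1: the neutral mode is positive.)} By \eqref{grow} with the weight $\omega_\Theta$, the exponential decay in $|x|/\sqrt\Theta$ persists up to $s=S_0$. So \eqref{hot} implies that $x_0/\sqrt\Theta$ is bounded, and we may assume that it converges to some $\bar x$.

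Let $\bar w$ be the similarity transform of $W$ at $(\bar x,\theta_*)$. It is bounded. By \eqref{hot} and parabolic regularity, $\bar w\to\kappa$ locally uniformly as $s\to\infty$, and $\nabla\bar w$ is bounded. For a unit vector $e$, the function $h=-\pa_e\bar w$ satisfies
\[
\pa_sh=\cL h+\big(\tfrac12+o(1)\big)h\quad\text{on bounded sets.}
\]
Suppose that $\bar x\ne0$, and take $e=\bar x/|\bar x|$. Then $h>0$ on any fixed disc for large $s$. On a large disc, the first Dirichlet eigenvalue of $-\cL$ is less than $\frac14$. Testing with its eigenfunction shows that $h$ grows exponentially, which is absurd. Hence $\bar x=0$, that is, $s_*\to\infty$.

Now $h>0$ on the half-plane $\{y\cdot e>0\}$. On large half-discs the first eigenvalue tends to $\frac12$. The same test, followed by an integration by parts, gives $\|\bar w(s)-\kappa\|_\rho\ge ce^{-s/200}$ for large $s$.

Lemma \ref{modes} gives $E_{x_0}\le C(a_++\ee)$. So for a large fixed $S_1$ and small $\ep$, we have $a(S_1)\ge e^{-S_1/100}$. For $S_1\le s\le16\log L+1$ we have $\ee\le Ce^{-s/16}$. By \eqref{M2} and \eqref{hot}, if $S_1$ is large and $a(s)>0$, then
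\[
a(s+1)\ge e^{-1/200}a(s)-Ce^{-s/16}.
\]
By induction,
\begin{equation}\label{pos}
a(s)\ge e^{-s/100}\qquad\text{for }s\in S_1+\mathbb N_0,\ s\le16\log L+1.
\end{equation}

{\bf(Step 2: almost radial symmetry.)} By Lemma \ref{stage}, $\Theta^\alpha\|D(\Theta)\|_{\omega_\Theta}\le C\Theta^{-1/6}$. Divide $[\Theta,T_1-\tau]$ into $O(1+s)$ intervals, each of length $\tau'$ comparable to its distance from $T_1$. On each of them the potential in the equation for $D$ is $O(1/\tau')$. By Lemma \ref{error}, the quantity $(\tau')^\alpha\sup_z\|D\|_{\tau',z}$ is at most multiplied by $C$ and increased by $C(\tau')^{-1/6}$.

Let $\bar\varphi$ be the average of $\varphi$ over the rotations about $y_0$. We conclude from \eqref{upper} that
\[
\|\varphi-\bar\varphi\|_\rho\le Ce^{Cs}T_1^{-1/6}\le1/L\qquad\text{for }S_1\le s\le s_*.
\]
In this range $|y_0|\le1$. The vector field $Z=(y-y_0)^\perp\cdot\nabla$ annihilates $\bar\varphi$. For a polynomial $h$ of degree at most $2$, \eqref{M1} therefore gives
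\[
\int(Z\varphi_0)h\rho\,dy=-\int(\varphi_0-\bar\varphi)Z(h\rho)\,dy=O(|A|^2+\ee).
\]
So all coefficients of $Z\varphi_0=-\frac12Ay\cdot y^\perp+\frac12Ay\cdot y_0^\perp$ are $O(|A|^2+\ee)$. Its quadratic and linear parts yield
\begin{equation}\label{iso}
|A-aI|+|y_0|\,|a|\le C(|A|^2+\ee)\qquad(S_1\le s\le s_*).
\end{equation}

{\bf(Step 3: conclusion.)} Let $s_\sharp$ be the last point of $S_1+\mathbb N_0$ with $s_\sharp\le s_*$. There $|y_0|\ge e^{-1/2}$, so \eqref{iso} gives $|A(s_\sharp)|\le C\ee(s_\sharp)$. If $S_1$ is large, this contradicts \eqref{pos} unless $s_\sharp>16\log L+1$. Hence $|a(s_\sharp)|\le C/L$ and $\vartheta(s_\sharp)\to0$.

At the first point of $S_1+\mathbb N_0$ beyond $16\log L$, \eqref{pos} gives $a\ge L^{-1/5}$. So $\vartheta\to\pi/2$ there. By \eqref{iso}, $\tr A^2=2a^2+o(a^2+L^{-1})$. Thus \eqref{ricc} and \eqref{angle} give
\[
\vartheta(s+1)-\vartheta(s)=-(1+o(1))\sqrt{p/L}\qquad(16\log L\le s\le s_*-\log L).
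\]
By \eqref{stepa}, the remaining $O(\log L)$ steps change $\vartheta$ by $O(L^{-1/2}\log L)$. Therefore
\[
s_*=\Big(\frac\pi2+o(1)\Big)\sqrt{L/p}.
\]
Since $|x_0|=\sqrt{T_1}\,e^{-s_*/2}$ and $T=T_1+O(1)$, this is the asserted formula. The sequence $\ep\to0$ and the points $x_0\in\cB$ were arbitrary, so the convergence is uniform.\qed

\end{document}
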